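# Interaction of an invasion front with a diffusion on a plane: analogy with the Stefan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-phase free boundary moves in the lower half space of $\mathbb R^{N+1}$, whose boundary plane carries its own diffusion. Caffarelli and Roquejoffre described how two-dimensional travelling waves of this model meet the plane. With Tomasetti, they showed that a class of steady states meets it as in the obstacle problem.

We treat the evolution problem, in every dimension and for every diffusivity of the plane. Consider any invasion that is monotone in time and starts from a bounded region. We prove that, outside an explicit ball, the free boundary always lands on the plane tangentially and quadratically, and that the trace of the solution solves a parabolic obstacle problem. The front on the plane has no singular points there. It is $C^\infty$ in space and time, and it moves by the supercooled Stefan law.

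## 1. Introduction

### 1.1. Model and question

Fix $N\ge1$ and $D>0$, and write $X=(x,y)\in\mathbb R^N\times\mathbb R$. We call $\{y<0\}$ the *field* and $\{y=0\}$ the *plane*. The problem is

$$
\begin{cases}
u_t-\Delta u=0&\text{in }\{u>0\},\ y<0,\\
|\nabla u|=1&\text{on }\partial\{u>0\},\ y<0,\\
u_t-D\Delta_xu+u_y=0&\text{on }y=0.
\end{cases}\tag{1.1}
$$

The set $\{u=0\}$ is the invaded, or burnt, region. We write $g(x,t)=u(x,0,t)$ and call $\partial\{g>0\}$ the *front*. We want to know how the free boundary reaches the plane, and how regular the front is.

As in [CV, CR1, CRT], solutions of (1.1) are obtained by letting $\varepsilon\to0$ in the reaction-diffusion problem

$$
u_t-\Delta u+\beta_\varepsilon(u)=0\quad(y<0),\qquad u_t-D\Delta_xu+u_y=0\quad(y=0).\tag{1.2}
$$

Here $\beta_\varepsilon(u)=\varepsilon^{-1}\beta(u/\varepsilon)$. The function $\beta\in C^2([0,\infty))$ is positive on $(0,1)$, is zero elsewhere, and has integral $1/2$. We also assume that, for some $s_0\in(0,1)$,

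$$
\beta'\le-\beta\quad\text{on }[s_0,1].\tag{1.3}
$$

An example is $\beta(s)=10s(1-s)_+^3$.

### 1.2. Motivation, earlier work, possible extensions

Berestycki, Roquejoffre and Rossi [BRR] proposed a model for biological invasions along a road. In Coulon's simulations of it [Co], the most advanced point of the invasion lies in the field, although diffusion is faster on the road. Caffarelli and Roquejoffre [CR1, CR2] explained this through travelling waves of (1.1) with $N=1$: the free boundary trails behind and meets the road like a parabola. In higher dimensions, Caffarelli, Roquejoffre and Tomasetti [CRT] constructed steady solutions that are monotone in $y$ and in a cone of horizontal directions. They showed that the trace solves an obstacle problem with Hölder right-hand side, and they asked whether this picture persists in more general settings.

The simulations concern the Cauchy problem, for which we know of no result on the contact with the plane. Monotonicity in $y$ is not available for it, and three difficulties arise.

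* The unburnt region might touch the plane from the field, at a point where $g=0$.
* Limits of (1.2) can be degenerate [W]. They may vanish at places where nothing is burnt.
* The parabolic obstacle problem has singular points at which the front has infinite speed [CPS].

We rule out all three.

Some questions remain open. We assume monotonicity in time, and we do not discuss uniqueness. We locate the free boundary near the plane, but we do not study its smoothness inside the field, for which see [AW].

### 1.3. Main results

Let $0\le u_\varepsilon\le1$ be classical solutions of (1.2) for $t>0$, continuous up to $t=0$. Assume that, for some $R>0$,

$$
\partial_tu_\varepsilon\le0,\qquad u_\varepsilon(x,y,0)=1\ \text{ for }|x|\ge R.\tag{1.4}
$$

The first condition holds whenever the initial datum is a steady supersolution. No symmetry is assumed. We will see that the family $(u_\varepsilon)$ is compact for $t>0$. An *invasion* is any locally uniform limit $u$ along a sequence $\varepsilon\to0$.

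**Theorem 1.1.** *Let $u$ be an invasion, and let $Z_0=(x_0,t_0)$ be a point of the front with $t_0>0$ and $|x_0|>\sqrt N R$. There are a neighbourhood $\mathcal V$ of $Z_0$ and constants $C,r_0>0$ such that*

$$
(g+y-Cg^2)^+\le u\le(g+y+Cg^2)^+\qquad\text{for }(x,t)\in\mathcal V,\ -r_0<y\le0.\tag{1.5}
$$

*In $\mathcal V$, the derivatives $D_x^2g$ and $g_t$ are bounded, and*

$$
g_t-D\Delta_x g=-f\,\mathbf 1_{\{g>0\}}.\tag{1.6}
$$

*Here $f=u_y(x,0,t)$ on $\{g>0\}$ and $f=1$ elsewhere. The function $f$ is Lipschitz, and $|f-1|\le Cg$.*

**Theorem 1.2.** *Near every such $Z_0$, the front is a $C^\infty$ hypersurface of $\mathbb R^N\times\mathbb R$ whose normal has a nonzero spatial part. The functions $g$ and $f$ are $C^\infty$ up to the front from the side $\{g>0\}$. On that side,*

$$
g=\frac{\delta^2}{2D}+O(\delta^3),
$$

*where $\delta$ is the distance to the front at time $t$.*

By (1.5), the free boundary therefore lies at height $y=-\delta^2/2D+O(\delta^3)$. The field just beneath the plane is invaded before the plane itself.

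Let $\nu$ be the spatial unit normal pointing into $\{g>0\}$, and let $V$ be the normal velocity of the front. Differentiating (1.6) and the identity $\nabla g=0$ along the front, we find that $\vartheta=-g_t\ge0$ satisfies

$$
\vartheta_t-D\Delta_x\vartheta=f_t\ \text{ in }\{g>0\},\qquad \vartheta=0\ \text{ and }\ V=D\,\partial_\nu\vartheta\ \text{ on the front}.
$$

This is the supercooled Stefan problem for the temperature $-\vartheta$, with a smooth source that vanishes on the front.

Some restriction on $x_0$ is needed in Theorem 1.2, because the front is not smooth in this sense when $g$ vanishes for the first time. The restriction only affects a finite time interval.

**Theorem 1.3.** *There is $R_0=R_0(N,\beta)$ with the following property. Assume (1.4), and assume that $u_\varepsilon(\cdot,0)\le s_0\varepsilon$ on a fixed ball of radius $R_0$ in the field. Then, for every corresponding invasion and all $t$ larger than some $T_0$,*

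$$
\{x:\ g(x,t)=0\}=\{s\omega:\ |\omega|=1,\ 0\le s\le\varrho(\omega,t)\}.
$$

*The function $\varrho$ is $C^\infty$ and tends to $\infty$ with $t$. Theorems 1.1 and 1.2 apply at every point of the front with $t>T_0$. Families $u_\varepsilon$ satisfying these assumptions exist.*

### 1.4. Organisation of the paper

Section 2 gives the uniform estimates and barriers for (1.2). Section 3 shows that, near the front, the positivity set is a thin layer with a burnt region below it. Section 4 expands $u_y$ to all orders and proves Theorem 1.1. Section 5 excludes singular points and proves Theorems 1.2 and 1.3.

We write $\mathcal H=\partial_t-D\Delta_x$ and $\mathcal L=\partial_t-\Delta_x$. In the plane, we use the cylinders
$$Q_r=\{|x|<r,\ -r^2<t\le0\},\qquad \mathcal Q_r=\{|x|<r,\ |t|<r^2\},$$
and their translates. Hölder spaces are parabolic, and a time derivative counts twice in $|\alpha|$. Standard linear estimates [L] are used without comment.

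## 2. Construction of a solution: the semilinear approximation

Problem (1.2) satisfies the comparison principle. Following the usual method [BCN, CV], we build barriers by composing with one-dimensional profiles. Extend $\beta$ by zero to the negative axis.

For $s\in(0,1)$, let $\Lambda_s^2=2\int_s^1\beta$, so that $\Lambda_s\to1$ as $s\to0$. Solve $\Psi''=\Lambda_s^{-2}\beta(\Psi)$ backwards from $\Psi(\sigma)=\sigma$, $\sigma\ge1$. The solution reaches the value $s$ with zero slope, and we continue it by this constant. Put $\Psi_\varepsilon(\sigma)=\varepsilon\Psi(\sigma/\varepsilon)$. Then $\Psi_\varepsilon(\sigma)\ge\max(\sigma,s\varepsilon)$, and $\Psi_\varepsilon(\sigma)=s\varepsilon$ for $\sigma\le-C\varepsilon$.

For $m>1$, solve $\Phi''=m^{-2}\beta(\Phi)$ with $\Phi(\sigma)=\sigma$ for $\sigma\ge1$, and define $\Phi_\varepsilon$ in the same way. It is convex, and $1-m^{-2}\le(\Phi_\varepsilon')^2\le1$.

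Both profiles are affine on each side of an interval $|\sigma|\le C\varepsilon$. The chain rule gives the following for the equation in the field.

* If $\phi$ is supercaloric on $\{\phi\ge-C\varepsilon\}$ and $|\nabla\phi|\le\Lambda_s$ on $\{|\phi|\le C\varepsilon\}$, then $\Psi_\varepsilon(\phi)$ is a supersolution.
* If $\phi$ is subcaloric and $|\nabla\phi|\ge m$ on $\{|\phi|\le C\varepsilon\}$, then $\Phi_\varepsilon(\phi)$ is a subsolution.

### 2.1. Uniform estimates

**Lemma 2.1.** *For each $\tau>0$ there is $C$, independent of $\varepsilon$, such that $|u_\varepsilon(x,y,t)-u_\varepsilon(x,0,t)|\le C|y|$ for $t\ge\tau$.*

*Proof.* For fixed $\varepsilon$, the gradient is bounded on compact time intervals of $(0,\infty)$. After moving the origin of time, we may assume that
$$S=\sup_{x,\ 0<t\le T}\min(1,\sqrt t)\,|\partial_yu_\varepsilon(x,0,t)|$$
is finite. Fix $(x_1,t_1)$ with $t_1\le T$, and let $\rho=\kappa\min(1,\sqrt{t_1})$ with $\kappa\le1/4$. The function
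$$w=\rho^{-1}u_\varepsilon(x_1+\rho x,\rho y,t_1+\rho^2t)$$
solves the field equation with parameter $\varepsilon/\rho$. Its trace $h$ satisfies $|\mathcal Hh|\le2\kappa S$ in $Q_2$.

Put $A=C(\rho^{-1}+\kappa S)\ge1$, $h_0=h(0)$, $p=\nabla h(0)$ and $\omega=(|x|^2+|t|)^{3/4}$. Then
$$0\le w\le A,\qquad|p|\le A,\qquad|h-h_0-p\cdot x|\le A\omega\ \text{ in }Q_1.$$

Let $b$ be the bounded caloric function in $\{y<0,\ t\le0\}$ whose trace is a fixed $C^{3/2}$ function comparable to $\min(\omega,1)$. It has bounded gradient, and it vanishes only at the origin. Since $w$ is subcaloric,
$$w\le h_0+p\cdot x+CAb\quad\text{in }Q_1\times(-1,0).$$

For the lower bound, let $\Theta$ be the inverse of $\Phi_{\varepsilon/\rho}$ with $m=2$. Then $1\le\Theta'\le2$ and $|\Theta''(s)|\le C/s$ for $s>0$.

Evaluating $h\ge0$ at $x=-(|p|/2A)^2p/|p|$ gives $|p|^3\le8A^2h_0$. If $p\neq0$, the error in the first-order expansion of $\Theta(h_0+p\cdot x)$ at $h_0$ is at most
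$$C\min\big(|p\cdot x|,\ |p\cdot x|^2/h_0\big)\le C|p\cdot x|^{3/2}h_0^{-1/2}\le CA\omega.$$
Consequently, for large $C_1$, the caloric function
$$\phi=\Theta(h_0)+\Theta'(h_0)\,p\cdot x-C_1Ab+C_2Ay$$
lies below $\Theta(w)$ on the parabolic boundary of $Q_1\times(-1,0)$. For large $C_2$ we have $\phi_y\ge2$, so $w\ge\Phi_{\varepsilon/\rho}(\phi)$.

The two bounds give $|w(0,y,0)-h_0|\le CA|y|$. Hence $S\le C/\kappa+C\kappa S$. Choosing $\kappa$ small bounds $S$ independently of $\varepsilon$ and $T$, and the lemma follows. $\square$

By [CLW], uniformly bounded solutions of the field equation are, in the interior, Lipschitz in space and $C^{1/2}$ in time, uniformly in $\varepsilon$. By Lemma 2.1, the traces are locally bounded in $W^{2,1}_p$ for all $p<\infty$. So the family $(u_\varepsilon)$ is compact in $\{y\le0,\ t>0\}$.

Every limit $u$ is subcaloric and, for $t\ge\tau$, satisfies

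$$
|u-g|\le C|y|,\qquad|\mathcal Hg|\le C.\tag{2.1}
$$

Near a point where $u>0$, the reaction term vanishes for small $\varepsilon$. Thus $u$ is smooth in $\{u>0\}$ up to the plane, the convergence is smooth there, and the two linear equations of (1.1) hold there.

**Lemma 2.2.** *For $Z$ in $\{t\ge\tau\}$ and $r\le r_\tau$, we have $\sup_{Q_r(Z)}g\le C(g(Z)+r^2)$.*

*Proof.* Otherwise there are points $Z_n$ and numbers $a_n>g(Z_n)$ such that
$$K_n=\max_{0\le r\le r_\tau}\ \frac{\sup_{Q_r(Z_n)}g}{a_n+r^2}\to\infty.$$
The maximum is attained at some $r_n>0$, and $r_n\to0$ because $g\le1$. Rescale $g$ at $Z_n$ by $r_n$ and divide by $K_n(a_n+r_n^2)$. The resulting functions have supremum $1$ on $Q_1$ and at most $\rho^2$ on $Q_\rho$, for $1\le\rho\le r_\tau/r_n$. By (2.1), a subsequence converges to a nonzero, nonnegative solution of $\mathcal Hh=0$ in $\{t\le0\}$ with $h(0)=0$. This contradicts the strong maximum principle. $\square$

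**Lemma 2.3.** *Let $e$ be a horizontal unit vector. Then $\partial_eu_\varepsilon\ge0$ in $\{x\cdot e\ge R\}$. With $c=4\max(1,D)$, we also have*
$$u\ge1-e^{-4(|x|-R-1-ct)}.$$
*If $x\cdot e>R$ and $0<g(x,t)<1$, then $\partial_eg(x,t)>0$.*

*Proof.* For $\lambda\ge R$, the comparison principle shows that $u_\varepsilon$ dominates its reflection across $\{x\cdot e=\lambda\}$ in $\{x\cdot e>\lambda\}$. This is the moving plane argument of [J], also used in [CRT]. It gives the first claim.

The function $\Phi_\varepsilon\big(1-e^{-4(x\cdot e-R-1-ct)}\big)$, with $m=2$, is a subsolution of both equations in (1.2). It lies below the initial datum, which gives the second claim.

Finally, $v=\partial_eu\ge0$ solves the linear equations of (1.1) where $u>0$. Suppose that $v(x,0,t)=0$. The condition on the plane gives $v_y\ge0$ at this point, so $v$ vanishes in a backward neighbourhood by Hopf's lemma. By connectedness, $g(\cdot,t)$ is constant on the ray $x+\mathbb R_+e$. The second claim shows that this constant is $1$. $\square$

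### 2.2. Burnt points

A point of the field is *deep* for $u_\varepsilon$ if $u_\varepsilon\le s_0\varepsilon$ there. It is *burnt* if $u_\varepsilon/\varepsilon\to0$ uniformly near it. We pass to subsequences freely, since this does not change $u$.

An open set that is deep for all small $\varepsilon$ is burnt. To see this, fix $s\in(0,s_0)$ and compare $u_\varepsilon$ with
$$\varepsilon\big(s+\rho^{-2}(|X-X_1|^2+t_1-t)\big)$$
in a backward cylinder of radius $\rho$ at $(X_1,t_1)$. At a positive maximum of the difference we would have $c_s/\varepsilon\le\beta_\varepsilon(u_\varepsilon)\le C\varepsilon/\rho^2$, which is false for small $\varepsilon$.

**Lemma 2.4.** *Let $\mathcal O$ be a bounded cylinder in the field, possibly adjacent to the plane. Let $\phi\in C^{2,1}(\mathcal O)$, with $\phi$ and $\nabla\phi$ continuous on $\overline{\mathcal O}$.*

*(a) Suppose that $\phi$ is supercaloric and that $|\nabla\phi|<1$ on $\{\phi=0\}$. Suppose that each point of the parabolic boundary is burnt or satisfies $u<\phi$. Then $u\le\phi^+$ in $\mathcal O$, and $\mathcal O\cap\{\phi<0\}$ is burnt.*

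*(b) Suppose that $\phi$ is subcaloric, that $|\nabla\phi|>1$ on $\{\phi=0\}$, and that $\phi\le u$ on the parabolic boundary. Then $\phi\le u$ in $\mathcal O$.*

*Proof.* In (a), take any $s$ so small that $|\nabla\phi|<\Lambda_s$ near $\{\phi=0\}$. For small $\varepsilon$, the supersolution $\Psi_\varepsilon(\phi)$ dominates $u_\varepsilon$ on the parabolic boundary, hence in $\mathcal O$. Let $\varepsilon\to0$, then $s\to0$.

In (b), use $\Phi_\varepsilon(\phi-\sigma)$ with $m$ close to $1$ and $\sigma>0$ small. Let $\varepsilon\to0$, then $\sigma\to0$. $\square$

Put $\Lambda=\Lambda_{s_0}$. Given a path $X(t)$, a radius $\rho$ and $k\ge|\dot X|+2N/\rho$, define

$$
B_\varepsilon=\Psi_\varepsilon\Big(\frac\Lambda{2k}\big(1-e^{-k(|X-X(t)|-\rho)}\big)\Big),\qquad\text{with }s=s_0.\tag{2.2}
$$

The argument of $\Psi_\varepsilon$ is supercaloric for $|X-X(t)|\ge\rho/2$, and it has slope $\Lambda/2$ on its zero set. So $B_\varepsilon$ is a supersolution in the field for small $\varepsilon$. It equals $s_0\varepsilon$ for $|X-X(t)|\le\rho/2$, and it is at least $\Lambda/4k$ for $|X-X(t)|\ge2\rho$.

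**Lemma 2.5.** *Given $M\ge1$ and $\rho\in(0,1/8)$, there is $\kappa>0$ with the following property. Suppose that, after a translation in $x$ and $t$ and for some $r>0$:*

* *$u\le\kappa r$ for $|x|\le3r$, $-(M+1)r\le y\le0$ and $-r^2\le t\le0$;*
* *each $u_\varepsilon$ is deep, at time $-3r^2/4$, on a horizontal disc of radius $2\rho r$ centred in $\{|x|\le r,\ -Mr\le y<0\}$.*

*Then the set $\{|x|<r,\ -r<y<-2\rho r,\ t>-r^2/2\}$ is burnt.*

*Proof.* Rescale so that $r=1$. The disc stays deep at later times. Move a ball of radius $2\rho$ as follows. At time $-3/4$ it sits on top of the disc. It first descends vertically until it is entirely below the disc. It then moves, within the field, so that its centre reaches any prescribed point of $\{|x|<1,\ -1<y<-2\rho\}$ at time $-1/2$. The speed is bounded in terms of $M$.

Compare $u_\varepsilon$ with (2.2) in the following domain: the part of the ball below the disc during the descent, and the whole ball afterwards. The parabolic boundary of this domain consists of points of the disc and points of the moving sphere. If $\kappa<\Lambda/4k$, then $u_\varepsilon\le B_\varepsilon$ on both parts for small $\varepsilon$. So the prescribed point is deep at time $-1/2$, and at all later times. $\square$

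## 3. The free boundary meets the plane through a thin layer

Let $Z_0$ be as in Theorem 1.1, and translate it to the origin. Put $e=x_0/|x_0|$, choose $\gamma$ with $R/|x_0|<\gamma<1/\sqrt N$, and set
$$\mathcal C=\{x:\ x\cdot e>\gamma|x|\}.$$
By Lemma 2.3, $u_\varepsilon$ is nondecreasing along $\mathcal C$ in some cylinder $\{|x|<r_1\}$. The origin is a limit of points where $g>0$, so monotonicity gives

$$
g(x,t)>0\qquad\text{for }x\in\mathcal C,\ |x|<r_1,\ t<0.\tag{3.1}
$$

We write $\tau=-t$ and $\xi=x/\sqrt\tau$. We will use the identity

$$
(\partial_t-a\Delta_x)\big(\tau^\lambda H(\xi)\big)=\tau^{\lambda-1}\Big(-\lambda H+\tfrac12\xi\cdot\nabla H-a\Delta H\Big).\tag{3.2}
$$

The first lemma is a parabolic version of a classical linear expansion at boundary points [CS, Chapter 11].

**Lemma 3.1.** *There is $\theta\ge0$ such that $u=\theta|y|+o(r)$ uniformly on $Q_r\times[-r,0]$.*

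*Proof.* Let $G$ be the bounded caloric extension of a cut-off of $g$. It is $C^{3/2}$ up to the plane, and $G(0)=0$, $\nabla_xG(0)=0$. The function $w=u-G$ is subcaloric, and $|w|\le C|y|$ near the origin. Hence
$$m(r)=\sup_{Q_r\times(-r,0)}w/|y|$$
decreases to a finite limit $m$ as $r\downarrow0$.

By (2.1) and [CLW], the functions $w_r=r^{-1}w(rX,r^2t)$ are locally precompact in $\{y\le0,\ t\le0\}$. Each limit $w_0$ satisfies $w_0\le m|y|$.

Suppose that the inequality is strict somewhere. It is then strict on a small ball at a negative time. For a fixed large $K$, the function $m(Kr)|y|-w_r$ is nonnegative and supercaloric in $Q_K\times(-K,0)$, and it is bounded below on that ball along the subsequence. By Hopf's lemma, it is at least $c|y|$ in $Q_\rho\times(-\rho,0)$, for some fixed $c,\rho>0$. Thus $m(\rho r)\le m(Kr)-c$, which is impossible as $r\to0$.

So $w=m|y|+o(r)$. Since $G=G_y(0)y+o(r)$, the lemma follows. $\square$

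The next lemma finds deep points arbitrarily close to $Z_0$, early enough for Lemma 2.5 to apply.

**Lemma 3.2.** *There is $M$ such that, for every small $\tau_0>0$, the region*
$$\mathcal R=\{x\in\mathcal C,\ |x|<r_1,\ -2M\sqrt\tau<y<0,\ 0<\tau<\tau_0\}$$
*contains a limit of deep points of a subsequence of $(u_\varepsilon)$.*

*Proof.* Assume the contrary, with $M$ to be chosen. Then $u_\varepsilon>s_0\varepsilon$ on each compact subset of $\mathcal R$, for small $\varepsilon$.

*Step 1: the reaction disappears in the limit.* Let $v_\varepsilon=\partial_eu_\varepsilon-\partial_tu_\varepsilon\ge0$. It is a directional derivative, of constant sign, of a function with values in $[0,1]$. So it is locally bounded in $L^1$. By (1.3), on compact subsets of $\mathcal R$,

$$
(\partial_t-\Delta)v_\varepsilon=-\beta_\varepsilon'(u_\varepsilon)v_\varepsilon\ge\varepsilon^{-1}\beta_\varepsilon(u_\varepsilon)v_\varepsilon\ge0.\tag{3.3}
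$$

Testing with a cut-off function gives $\int_K\beta_\varepsilon(u_\varepsilon)v_\varepsilon\le C_K\varepsilon$ for every compact $K\subset\mathcal R$.

By (3.1), $g(se,-s)$ is positive for $s>0$, and it tends to $0$ with $s$. So there is a point of $\mathcal R$, close to the plane and at some time $-\tau_1$, where $u>0$ and $\partial_eu-u_t>0$. Near this point, $v_\varepsilon\ge c>0$.

The functions $v_\varepsilon$ are supercaloric and the time slices of $\mathcal R$ are connected. Therefore $v_\varepsilon\ge c_K>0$ on every compact subset $K$ of $\mathcal R'=\mathcal R\cap\{\tau<\tau_1\}$. It follows that $\beta_\varepsilon(u_\varepsilon)\to0$ in $L^1_{\rm loc}(\mathcal R')$. Thus $u$ is caloric in $\mathcal R'$. It is positive there by (3.1) and the strong maximum principle.

*Step 2: a subsolution that decays too slowly.* Let
$$P=(\xi\cdot e)^2-\gamma^2|\xi|^2,\qquad\chi=1-|\xi|^2/L^2.$$
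Then $p_0=\Delta P=2(1-N\gamma^2)$ is positive. This is where we use $|x_0|>\sqrt NR$.

Take $H_0=P\chi$, $\lambda_0=1-L^{-2}$ and $a\in\{1,D\}$. On $\overline{\mathcal C}\cap\{|\xi|\le L\}$, a direct computation gives
$$-\lambda_0H_0+\tfrac12\xi\cdot\nabla H_0-a\Delta H_0\le\frac P{L^2}\big(C_0-|\xi|^2\big)-ap_0\chi,$$
where $C_0=1+(2N+8)\max(1,D)$.

Fix $L$ large. Considering separately $|\xi|^2\le C_0+1$ and $|\xi|^2\ge C_0+1$, we see that the right side is at most $-c(P+\chi)\le-2c\sqrt{H_0}$.

For small $\sigma>0$, let $H=(H_0-\sigma)^+$ on $\mathcal C\cap\{|\xi|<L\}$, and $H=0$ elsewhere. This function is nonzero and has compact support in $\mathcal C$. On $\{H>0\}$,
$$-\lambda_0H+\tfrac12\xi\cdot\nabla H-a\Delta H\le-2c\sqrt\sigma+\sigma<0.$$

Now take $\lambda=1-\frac1{2L^2}$, choose $M$ with $\frac{\pi^2}{4M^2}\le\lambda-\lambda_0$, and put
$$\underline u=\tau^\lambda H(\xi)\cos\frac{\pi y}{2M\sqrt\tau},\qquad-M\sqrt\tau\le y\le0.$$
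The cosine is nonincreasing in $t$, and its $y$-derivative vanishes on the plane. By (3.2), where $\underline u>0$ it is a strict subsolution of both linear equations in (1.1).

At a small time $\tau_2<\tau_1$, we have $u>c\,\underline u$ on the support of $\underline u$, for some $c>0$. There can be no first contact afterwards, either in the field or on the plane. Hence $g\ge c\,\tau^\lambda H(\xi)$ for all small $\tau$. Since $\lambda<1$, this contradicts Lemma 2.2. $\square$

**Lemma 3.3.** *There is $\eta>0$ with the following property. Suppose that, for some $r>0$:*

* *the function $r^{-1}g(rx,r^2t)$ has norm at most $\eta$ in $C^{3/2}(\mathcal Q_1)$;*
* *$u\le\eta r$ on $\mathcal Q_r\times[-2\eta r,0]$;*
* *the set $\mathcal Q_r\times\{-2\eta r\}$ is burnt.*

*Then, on $\mathcal Q_{r/2}\times(-2\eta r,0]$,*

$$
\big(g+\tfrac54y\big)^+\le u\le\big(g+\tfrac34y\big)^+,\qquad\text{and }\ \{g+\tfrac34y<0\}\text{ is burnt}.\tag{3.4}
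$$

*Proof.* Rescale so that $r=1$. Let $G$ be the caloric extension of a cut-off of $g$ that equals $g$ on $\mathcal Q_{3/4}$. Then $|G|+|\nabla G|\le C\eta$. Let $\zeta(x,t)\ge0$ be smooth, equal to $0$ on $\mathcal Q_{1/2}$ and to $1$ outside $\mathcal Q_{2/3}$. Fix $K'$ with $2K'\ge\sup|\mathcal L\zeta|$. On $\mathcal Q_{3/4}\times(-2\eta,0)$, put
$$\phi^\pm=G+\big(1\mp\tfrac18\big)y\pm K\eta\,(\zeta-K'y^2).$$

Then $\phi^+$ is supercaloric and $\phi^-$ is subcaloric. For $K$ large and then $\eta$ small, we have $|\nabla\phi^+|<1<|\nabla\phi^-|$. On the lateral and initial boundary, $\phi^-<0$ and $\phi^+>\eta$. On the plane, $\phi^-\le g\le\phi^+$. The floor $y=-2\eta$ is burnt, and $\phi^-<0$ there.

Apply Lemma 2.4 to $\phi^-$ and to $\phi^++\sigma$, and let $\sigma\downarrow0$. Since $|G-g|\le C\eta|y|$, we obtain (3.4). $\square$

**Proposition 3.4.** *Along a subsequence, (3.4) holds in a neighbourhood of $Z_0$.*

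*Proof.* Lemma 3.2 provides limits $(x^*,y^*,-r^2)\in\mathcal R$ of deep points $(x_\varepsilon,y_\varepsilon,t_\varepsilon)$, with $r$ arbitrarily small and $-2Mr<y^*<0$. By monotonicity, $u_\varepsilon$ is deep on
$$\{x\in-\mathcal C,\ |x|<r_1\}\times\{y_\varepsilon\}\times[t_\varepsilon,\infty).$$
In particular $u(0,y^*,0)=0$. Since $y^*$ can be arbitrarily small, $\theta=0$ in Lemma 3.1.

Fix $\rho<\eta/2$ so small that the disc of centre $-e$ and radius $2\rho$ lies in $-\mathcal C$. For small $r$, both hypotheses of Lemma 2.5 hold, with $2M$ in place of $M$. This gives the burnt floor required by Lemma 3.3 at the scale $r/2$. The bound on $u$ follows from $\theta=0$ and monotonicity in time. The bound on $g$ holds for small $r$ because $g\in C^{3/2}$ and $g(0)=0$, $\nabla g(0)=0$. $\square$

Since $\mathcal Hg=0$ almost everywhere on $\{g=0\}$, equation (1.6) holds near $Z_0$, with $3/4\le f\le5/4$.

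## 4. Optimal regularity and expansion of the vertical derivative

Near a point where $g=r^2$, the layer has thickness about $r^2$, while $g$ varies on the scale $r$. We therefore use the scaling

$$
u\mapsto r^{-2}u(x_1+rx,\ r^2y,\ t_1+r^2t).\tag{4.1}
$$

It preserves (1.6) and the values of $f$. The heat equation becomes $r^2\mathcal Lu-u_{yy}=0$, and $|\nabla u|^2$ becomes
$$\mathcal G(u)=u_y^2+r^2|\nabla_xu|^2.$$

We first construct approximate solutions with a given smooth trace $q(x,t)$. We look for $U=\sum_{j=0}^mr^{2j}U_j$, with $U_0=q+y$ and $U_j=0$ on the plane for $j\ge1$, such that

$$
r^2\mathcal LU-U_{yy}=r^{2m+2}\mathcal LU_m,\qquad\mathcal G(U)=1+O(r^{2m+2})\ \text{ on }\{U=0\}.\tag{4.2}
$$

The first condition reads $\partial_y^2U_j=\mathcal LU_{j-1}$. It determines $U_j$ up to the choice of $F_j=\partial_yU_j|_{y=0}$.

Since $\partial_yU_0=1$, the zero of $U$ has an expansion $y=-q+O(r^2)$ in powers of $r^2$ with polynomial coefficients. On this zero set, the coefficient of $r^{2j}$ in $\mathcal G(U)$ equals $2F_j$ plus a polynomial in quantities already determined. So the second condition determines $F_j$.

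Give weight $2$ to $y$ and weight $2-|\alpha|$ to $\partial^\alpha q$. By induction, $U_j$ is a polynomial of weight $2j+2$, and $F_j=F_j[q]$ is a polynomial of weight $2j$ in $q$ and its derivatives. For instance,
$$F_0=1,\qquad F_1[q]=q\,\mathcal Lq-\tfrac12|\nabla q|^2.$$

**Proposition 4.1.** *There is a neighbourhood $\mathcal V$ of $Z_0$ such that, in $\mathcal V\cap\{g>0\}$ and for all $\alpha$ and $m$,*

$$
|\partial^\alpha g|\le C_\alpha\,g^{1-|\alpha|/2},\qquad\Big|\partial^\alpha\Big(f-\sum_{j=0}^mF_j[g]\Big)\Big|\le C_{\alpha,m}\,g^{m+1-|\alpha|/2}.\tag{4.3}
$$

*Proof.* Fix $(x_1,t_1)$ near $Z_0$ with $r^2=g(x_1,t_1)>0$, and apply (4.1). For each given estimate we may assume that $r$ is small, because $g$ and $f$ are smooth in $\{g>0\}$.

By Lemma 2.2 and (1.6), the rescaled trace is bounded in $C^{3/2}(Q_1)$. So $3/4\le g\le3/2$ in a cylinder $Q_c$. By (3.4), over $Q_c$ the floor $y=-5$ is burnt, and $u>0$ for $y\ge-1/4$.

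Suppose that $g$ is bounded in $C^\mu(Q_c)$, uniformly in $r$, for some non-integer $\mu\ge3/2$. We show that the same holds with $\mu+1$ in a smaller cylinder.

*Step 1: comparison with $U$.* Take any point of $Q_{c/2}$ as the origin, and let $q$ be the Taylor polynomial of $g$ there of degree less than $\mu$. Choose $c_1\le c/2$ so that $1/2\le q\le2$ in $Q_{c_1}$. Build $U$ with $2m+2\ge\mu+1$. On $Q_{c_1}\times(-5,0)$, put
$$W=A(K^2r^2+|x|^2-t)^{\mu/2},\qquad b(y)=2-e^{y/10},\qquad\phi^\pm=U\pm Wb.$$

Choose $A\ge1$, independently of $K$, so that $W>|g-q|$ in $Q_{c_1}$ and $W\ge10$ on its parabolic boundary. We will take $K$ large and then $r$ small. We have
$$r|\nabla W|+r^2|\mathcal LW|\le CW/K,\qquad r^{2m+2}\le rW,$$
$$|U|\le5,\qquad1\le b\le2,\qquad\tfrac1{200}\le-b',\,-b''\le\tfrac1{10}.$$
By (4.2),
$$\pm\big(r^2\mathcal L\phi^\pm-\phi^\pm_{yy}\big)\ge W\big(\tfrac1{200}-C/K-Cr\big)>0.$$

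At a zero of $\phi^\pm$ we have $|U|=Wb$, so $W\le5$. Since $U_y=1+O(r^2)$ and $\partial_y\mathcal G(U)=O(r^2)$, at that point $\mathcal G(U)=1+O(rW)$. Hence
$$\mathcal G(\phi^\pm)=1\pm2U_yWb'+W^2b'^2+O(W/K+rW).$$
As $W|b'|\le1/2$, this gives $\mathcal G(\phi^+)<1$ on $\{\phi^+=0\}$ and $\mathcal G(\phi^-)>1$ on $\{\phi^-=0\}$.

The boundary conditions of Lemma 2.4 hold by the choice of $A$, and because the floor is burnt and $U<0$ there. We conclude that

$$
U-2W\le u\le(U+2W)^+.\tag{4.4}
$$

*Step 2: regularity of $f$.* Let $Z\in Q_{c_1/2}$ be at parabolic distance $\rho$ from the origin. In the variables $(x/r,y,t/r^2)$, consider $u-U$ in a backward half cylinder of radius $1/8$ at $Z$. It solves the heat equation with a right-hand side that is $O(r^{2m+2})$ together with its derivatives. By (4.4), it is bounded by $C(\rho+r)^\mu$. Its trace $g-q$ has $C^\mu$ norm at most $C(\rho+r)^\mu$ in these variables.

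The boundary Schauder estimate gives the same bound for the $C^{\mu-1}$ norm of $f-U_y|_{y=0}$ near $Z$, in these variables. In particular,

$$
\big|f-U_y|_{y=0}\big|(Z)\le C(\rho+r)^\mu.\tag{4.5}
$$

Let $T$ be the Taylor polynomial of $f-U_y|_{y=0}$ at the origin, of degree less than $\mu-1$. The Schauder estimate with $\rho=0$ shows that its coefficients of order $k$ are $O(r^{\mu-k})$. We obtain
$$\big|f-U_y|_{y=0}-T\big|\le C\rho^{\mu-1}.$$
For $\rho\le r/16$ this follows from the Schauder estimate at the origin, and for larger $\rho$ from (4.5).

The function $U_y|_{y=0}+T$ is a polynomial with bounded coefficients, and the origin was arbitrary. So $f$ is bounded in $C^{\mu-1}$. By (1.6), $g$ is bounded in $C^{\mu+1}$ in a smaller cylinder.

*Step 3: conclusion.* By induction, the rescaled $g$ and $f$ are bounded in every $C^\mu$, on cylinders depending on $\mu$. This is the first estimate in (4.3).

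Given $m_0$, take $\mu$ larger than $2m_0+2$ and than the order of every derivative in $F_0,\dots,F_{m_0}$. Then (4.5) with $\rho=0$ gives
$$\Big|f-\sum_{j\le m_0}r^{2j}F_j[g]\Big|\le Cr^{2m_0+2}$$
in a fixed cylinder. The same bound holds for derivatives: use this estimate with a larger $m_0$, and interpolate with the uniform $C^\mu$ bounds. Since $F_j$ has weight $2j$, scaling back gives the second estimate in (4.3). $\square$

*Proof of Theorem 1.1.* By (4.3), $D_x^2g$ and $g_t$ are bounded, and

$$
|f-1|\le Cg,\qquad|\nabla f|\le C\sqrt g,\qquad|f_t|\le C.\tag{4.6}
$$

So $f$, extended by $1$, is Lipschitz.

Use (4.4) at the origin with $\mu=5/2$. There $U=g+y+O(r^2)$ and $W=O(r^{5/2})$. Scaling back gives (1.5) for $-5g\le y\le0$. Below that depth, and wherever $g=0$, we have $u=0$ by (3.4). $\square$

## 5. Smoothness of the front

We use two known results.

**(A) Blow-ups** ([CPS] for constant $f$, and [LM] for Dini continuous $f$). Let $g\ge0$ solve (1.6) near $0\in\partial\{g>0\}$, with $f$ Hölder continuous and $f(0)=1$. As $r\to0$, the functions $g_r=r^{-2}g(rx,r^2t)$ are locally precompact in $\{t\le0\}$. Every limit is either $(x\cdot\nu)_+^2/2D$ with $|\nu|=1$, or a nonnegative polynomial $mt+x\cdot Ax$ with $m-2D\operatorname{tr}A=-1$.

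**(B) Boundary Harnack inequalities** [K]. Let $\Omega=\{x_N>\Gamma(x',t)\}$, and let $d$ be the parabolic distance to $\partial\Omega$. Let $w_1,w_2$ be continuous on $\overline\Omega$ and vanish on $\partial\Omega$, with $w_2\ge cd$.

* If $\Gamma$ is $C^1$ in $x'$ and Lipschitz in $t$, and the $\mathcal Hw_i$ are bounded, then locally $w_1/w_2\in C^\alpha(\overline\Omega)$ for all $\alpha<1$.
* If $\Gamma\in C^\mu$ and $\mathcal Hw_i\in C^{\mu-1}(\overline\Omega)$ for a non-integer $\mu>1$, then locally $w_1/w_2\in C^\mu(\overline\Omega)$.

### 5.1. There are no singular points

**Lemma 5.1.** *Some blow-up of $g$ at $Z_0$ has the form $(x\cdot\nu)_+^2/2D$.*

*Proof.* Otherwise all blow-ups are polynomials. They are monotone along the open cone $\mathcal C$, so $A=0$ and $g_r\to-t$.

Fix $M$ with $2N\max(1,D)/M^2<1/8$. For $|\xi|\le M$ we have $g=(1+o(1))\tau$. By (1.5), for small $\tau$, $u$ is positive on
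$$\mathcal S=\{|\xi|\le M,\ -\tfrac89\tau\le y\le0\}.$$
By Lemma 2.3 and the strong maximum principle, $v=\partial_eu$ is positive on $\mathcal S$. It solves the two linear equations of (1.1) there.

Let $H=1-|\xi|^2/M^2$, so that $\frac12\xi\cdot\nabla H=H-1$. Consider
$$\underline v=\tau^{5/4}H\,\Big(1+\frac{9y}{8\tau}\Big).$$
The last factor is nonincreasing in $t$, so (3.2) shows that $\underline v$ is strictly subcaloric where it is positive. On the plane,
$$\mathcal H\underline v+\underline v_y=\tau^{1/4}\big(\tfrac78H-1+2DN/M^2\big)<0.$$
By comparison, there is $c>0$ such that

$$
\partial_eg\ge c\,\tau^{5/4}H\qquad\text{for all small }\tau.\tag{5.1}
$$

This bound is strong enough to make the contribution of $\partial_ef$ negligible. Indeed, (4.6) gives $\mathcal H(\partial_eg)=-\partial_ef\ge-C\tau^{1/2}$ for $|\xi|\le M$. On the other hand,
$$\mathcal H\big(c\,\tau_2\,\tau^{1/4}H\big)\le-\tfrac18c\,\tau_2\,\tau^{-3/4}<-C\tau^{1/2}\qquad\text{for }\tau\le\tau_2,$$
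provided $\tau_2$ is small. At $\tau=\tau_2$, the function $c\,\tau_2\,\tau^{1/4}H$ lies below $\partial_eg$ by (5.1). The maximum principle gives $\partial_eg(0,-\tau)\ge c\,\tau_2\,\tau^{1/4}$ for all $\tau<\tau_2$. This contradicts $|\nabla g|\le C\sqrt g\le C\tau^{1/2}$. $\square$

The next lemma is Caffarelli's directional monotonicity argument [C].

**Lemma 5.2.** *In suitable coordinates near $Z_0$, we have $\{g>0\}=\{x_N>\Gamma(x',t)\}$, where $\Gamma$ is Lipschitz and $\nabla_{x'}\Gamma$ is continuous.*

*Proof.* Along a sequence, $g_r\to g_0=(x_N)_+^2/2D$ in $\{t\le0\}$. The convergence extends to $t>0$, by uniqueness for the forward obstacle problem among functions of quadratic growth. The spatial gradients converge locally uniformly.

Taking time differences in (1.6), we see that $-\partial_tg_r\ge0$ satisfies $\mathcal H(-\partial_tg_r)\le Cr^2$. This function tends to $0$ in $L^1_{\rm loc}$, hence locally uniformly.

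Fix $\kappa\in(0,1)$ and a direction $\zeta=(\omega,\sigma)$ with $|\omega|=1$, $\omega_N\ge\kappa$ and $|\sigma|\le1$. For small $h>0$, put
$$W=\frac{g_r(\cdot+h\zeta)-g_r}{\kappa h}-g_r.$$
As $r,h\to0$, we have $W\ge-o(1)$ in $\mathcal Q_1$. Moreover, $W\ge0$ on $\{g_r=0\}$, and $\mathcal HW\ge1/2$ in $\{g_r>0\}$ for small $r$.

Suppose that $W(x_1,t_1)<0$ at a point of $\mathcal Q_{1/2}$. For a small constant $c$, the function $W+c(|x-x_1|^2+t_1-t)$ is a supersolution in $Q_{1/2}(x_1,t_1)\cap\{g_r>0\}$. It is nonnegative on the parabolic boundary of this set, which is a contradiction.

So $g_r$ is nondecreasing along all these directions in $\mathcal Q_{1/2}$, and the front is a Lipschitz graph. Lemma 5.1 applies at every nearby point of the front, and $\kappa$ is arbitrary. This gives the continuity of the spatial normal. $\square$

### 5.2. Higher regularity

*Proof of Theorem 1.2.* Let $\Omega=\{g>0\}$, and let $d$ be the parabolic distance to the front.

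Take points of $\Omega$ tending to the front, and rescale $g$ at the scale $d$ around the nearest points of the front. By Lemma 5.2, the domains converge to a time-independent half space $\{x\cdot\nu>0\}$. Any limit solves $\mathcal Hg_\infty=-1$ there, with zero Cauchy data on the boundary. By reflection and spatial analyticity, it equals $(x\cdot\nu)^2/2D$. Interior estimates then give, near $Z_0$,
$$g\asymp d^2,\qquad g_{x_N}\ge cd,\qquad g_t\to0\ \text{ as }d\to0.$$

Following the method of [DS, K], apply (B) to $g_{x_i}/g_{x_N}$ and $g_t/g_{x_N}$. Their boundary values are $-\Gamma_{x_i}$ and $-\Gamma_t$. The first part of (B) gives $\Gamma\in C^{3/2}$. By (4.3), we also have $f\in C^{3/2}(\overline\Omega)$.

Assume that $\Gamma\in C^\mu$ and $f\in C^\mu(\overline\Omega)$, for a non-integer $\mu\ge3/2$. By (B), $\nabla_{x'}\Gamma\in C^\mu$ and $\Gamma_t\in C^{\mu-1}$. For $\Gamma_t$, we use the first part of (B) if $\mu<2$, and the second part with exponent $\mu-1$ otherwise. Thus $\Gamma\in C^{\mu+1}$. The Schauder estimates for the Dirichlet problem give $g\in C^{\mu+1}(\overline\Omega)$.

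Let $\mu'\in(2,\mu+1)$ be a non-integer. By (4.3), $|\partial^\alpha g|\le Cd^{2-|\alpha|}$ for all $\alpha$. Interpolate these bounds with $g\in C^{\mu+1}$ on interior cylinders of size comparable to $d$. This gives
$$|\partial^\alpha g|\le Cd^{\mu'-|\alpha|}\quad\text{for }|\alpha|>\mu'.$$
The derivatives of lower order are bounded.

For $j\ge1$, each monomial of $\partial^\alpha F_j[g]$ has weight at least $2-|\alpha|$. If all its factors have order less than $\mu'$, it is bounded. Otherwise, one factor gains $d^{\mu'-2}$ over the bound given by its weight, and the monomial is $O(d^{\mu'-|\alpha|})$. Taking $m$ large in (4.3), we obtain
$$|\partial^\alpha f|\le C_\alpha\big(1+d^{\mu'-|\alpha|}\big)\qquad\text{for all }\alpha.$$
In a Lipschitz domain, these bounds imply $f\in C^{\mu'}(\overline\Omega)$.

We have gained almost one derivative on both $\Gamma$ and $f$. Iterating, we find that $\Gamma$, $g$ and $f$ are $C^\infty$.

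On the front, $g$, $\nabla g$ and $g_t$ vanish, and $D\Delta_xg=1$. Hence $D_x^2g=\nu\otimes\nu/D$ there, which gives the expansion of $g$. $\square$

### 5.3. The invasion reaches every point of the plane

*Proof of Theorem 1.3.* In (2.2), take $k=\Lambda/8$, $\rho=4N/k$ and paths of speed at most $k/2$. Set $R_0=2\rho$. Then $B_\varepsilon\ge2$ for $|X-X(t)|\ge R_0$.

Start the path at the centre of the initial deep ball, and keep it in $\{y\le-R_0\}$. By comparison in the moving ball, every compact subset of $\{y\le-R_0\}$ is deep after a time independent of $\varepsilon$.

Next we show that $u\to0$ locally uniformly as $t\to\infty$. Let $\psi(y)=\cos\frac{y-1}{R_0+1}$. On $[-R_0,0]$, this function is positive and strictly concave, and $\psi'(0)>0$. For small $\lambda>0$ and large $C$, the function
$$s_0\varepsilon+C\psi(y)\Big(e^{-\lambda(t-T)}+e^{-\lambda L}\sum_{i=1}^N\cosh\lambda x_i\Big)$$
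is a supersolution of the two linear equations on $(-L,L)^N\times(-R_0,0)$. It dominates $u_\varepsilon$ for $t\ge T$, once $T=T(L)$ is large. Let $\varepsilon\to0$, then $t\to\infty$, then $L\to\infty$.

By (2.1) and interpolation, $g\to0$ locally in $C^{3/2}$ as well. So Lemma 2.5 with $r=1$, and then Lemma 3.3 with $r=1/2$, apply around $(x_1,t_1)$ for all large $t_1$, locally uniformly in $x_1$. They give $\mathcal Hg\le-3/4$ on $\{g>0\}\cap Q_{1/4}(x_1,t_1)$.

If $g(x_1,t_1)>0$, apply the maximum principle to $g-c(|x-x_1|^2+t_1-t)$ on this set. It yields $\sup_{Q_{1/4}(x_1,t_1)}g\ge c/16$, which is false for large $t_1$. So $g$ vanishes on any given ball after a finite time.

Choose $T_0$ so that $g(\cdot,T_0)=0$ on $\{|x|\le2\sqrt NR\}$. For $t>T_0$, Theorems 1.1 and 1.2 apply at every point of the front. By Lemma 2.3, the set $\{g(\cdot,t)=0\}$ is bounded, and $g$ is monotone in an open cone around the radial direction at each point of its boundary. So the front is a smooth radial graph.

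For existence, use (2.2) with the same $k$, radius $2R_0$, and a fixed centre at depth greater than $4R_0$. Take $u_\varepsilon(\cdot,0)=\min(1,B_\varepsilon)$. This datum is deep on a ball of radius $R_0$, and it equals $1$ near the plane and outside a bounded set. It is a steady supersolution of (1.2), so the corresponding solution satisfies (1.4). $\square$
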